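\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ff}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}

\title{Wigner chaos and absolute moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that normalized multiple Wigner integrals, of arbitrary and possibly unbounded orders, converge in law to the standard semicircular distribution if and only if their first absolute moments converge to $8/(3\pi)$. More generally, the fourth moment in the theorem of Kemp, Nourdin, Peccati and Speicher can be replaced by the absolute moment of any real order $p\in(0,34]$ other than $2$, or by the operator norm. For double integrals and for nonnegative kernels, every $p>0$ other than $2$ is allowed. The criterion fails at $p=0$. These results come with sharp comparisons between the $L^p$ norms of a Wigner integral and those of a semicircular variable. For $p<4$ they follow from an extremal property of the semicircular law for the Fuglede--Kadison determinant, which we prove using random matrices.
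\end{abstract}

\maketitle

\section{Introduction and background}

Let $(S_t)_{t\ge0}$ be a free Brownian motion in a tracial $W^*$-probability space $(\mathcal A,\ff)$, and write $I_n(f)$ for the multiple Wigner integral of $f\in L^2(\R_+^n)$. We call $F=I_n(f)$ a \emph{normalized Wigner integral of order $n\ge1$} if $f$ is mirror symmetric and has norm $1$. Such an $F$ is self-adjoint, with mean $0$ and variance $1$. Throughout, $S$ is a standard semicircular variable and $\sigma$ is its law. We write $\|X\|_p=\ff(|X|^p)^{1/p}$ for $0<p<\infty$, and $\|X\|_\infty$ for the operator norm. Our starting point is the following free counterpart of the Nualart--Peccati theorem \cite{NP}.

\begin{theorem}[{Kemp, Nourdin, Peccati, Speicher \cite[Theorem 1.3]{KNPS}}]\label{thm:KNPS}
Normalized Wigner integrals $F_k$ of a fixed order $n\ge2$ converge in law to $S$ if and only if $\ff(F_k^4)\to2$.
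\end{theorem}

Later work on this theorem has been organized around the fourth free cumulant
\[
\kappa(F)=\ff(F^4)-2 .
\]
Bourguin and Campese \cite{BC} obtained rates of convergence for fully symmetric kernels. C\'ebron \cite{Ceb} proved the Wasserstein bound $W_2(F,S)\le n^{3/4}\kappa(F)^{1/4}$ for all mirror symmetric kernels. Sums of two integrals whose orders have opposite parity are treated in \cite{KM,CL}.

On the Gaussian Wiener chaos, the exponent $4$ is known not to be special. Azmoodeh, Malicet, Mijoule and Poly \cite{AMMP} showed that any larger even integer can take its place; see \cite{AG} for moment criteria with normal product and tetilla limits. Very recently, Galatan \cite{Gal} proved that the $L^p$ norm of a normalized Wiener integral is at most that of a standard Gaussian for $1\le p<2$, and at least that of a standard Gaussian for $p>2$. We know of no such results for semicircular limits on the Wigner chaos. Our main theorem provides one. It covers arbitrarily small exponents, and it allows the order of the chaos to vary freely.

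\begin{theorem}\label{thm:main}
Let $p\in(0,2)\cup(2,34]\cup\{\infty\}$, and let $F_k$ be normalized Wigner integrals of arbitrary orders $n_k$. Consider the statements:
\begin{enumerate}
\item $\|F_k\|_p\to\|S\|_p$ as $k\to\infty$.
\item $F_k$ converges in law to $S$ as $k\to\infty$.
\end{enumerate}
Then \textup{(1)} implies \textup{(2)}. If $p<2$, or if the orders $n_k$ are bounded, the two statements are equivalent. The same holds for $34<p<\infty$, provided each $F_k$ has order $2$ or has a nonnegative kernel.
\end{theorem}

Theorem \ref{thm:KNPS} is the case $p=4$, $n_k=n$. The case $p=1$ says that, whatever the orders,
\[
F_k\to S\ \text{ in law}\qquad\Longleftrightarrow\qquad \ff(|F_k|)\to\frac{8}{3\pi}.
\]

\begin{remark}\label{rk:sharp}
The range of exponents is optimal at the lower end. The exponent $2$ carries no information, and (1) does not imply (2) for the geometric mean $\|F\|_0=\exp\ff(\log|F|)$, in any order $n\ge2$. Moreover, for unbounded orders (2) does not imply (1) for any $p>2$. Thus $0<p<2$ is exactly the range of nonnegative exponents that characterize semicircular convergence on the union of all the chaoses. The examples are in Section \ref{sec:examples}.
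\end{remark}

\begin{remark}
The number $34$ comes from our method: it is the last exponent for which the Chebyshev coefficients of $|x|^p$ decrease from degree four onward; see \eqref{eq:ratio}. We expect Theorem \ref{thm:main} to hold for all $p>34$, but we have not proved this for general kernels of order $n\ge3$.
\end{remark}

Theorem \ref{thm:main} is accompanied by the following quantitative comparison of moments.

\begin{theorem}\label{thm:moments}
For each $p\in(0,\infty)\setminus\{2\}$ there is a constant $c_p>0$ with the following property. Every normalized Wigner integral $F=I_n(f)$ satisfies
\begin{align}
\ff(|S|^p)-\ff(|F|^p)&\ge c_p\,n^{p-4}\kappa(F), && 0<p<2,\label{eq:m1}\\
\ff(|F|^p)-\ff(|S|^p)&\ge c_p\,n^{p-4}\kappa(F), && 2<p<4,\label{eq:m2}\\
\ff(|F|^p)-\ff(|S|^p)&\ge c_p\,\kappa(F), && 4\le p\le34,\label{eq:m3}
\end{align}
and $\|F\|_\infty^2\ge4+\kappa(F)$. If $n=2$ or $f\ge0$, then \eqref{eq:m3} holds for all finite $p\ge4$.
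\end{theorem}

Since $\kappa(F)>0$ for $n\ge2$ \cite[Corollary 1.7]{KNPS}, each of these moments separates the first chaos from all the others. The semicircular values are approached in every order, so they are the best constants in the resulting Khintchine-type inequalities. Combined with C\'ebron's bound, Theorem \ref{thm:moments} also estimates $W_2(F,S)$ in terms of a single absolute moment.

The principal ingredient is an inequality for the logarithmic potential
\[
\Phi_F(z)=\ff(\log|z-F|),
\]
which is the logarithm of the Fuglede--Kadison determinant of $z-F$.

\begin{theorem}\label{thm:det}
For every normalized Wigner integral $F$ and every $z\in\C\setminus\R$,
\[
\Phi_F(z)\le\Phi_S(i|z|).
\]
\end{theorem}

Letting $z=iy\to0$ gives $\|F\|_0\le e^{-1/2}$. Formulas for determinants of matrix-valued semicircular elements were found by Mai and Speicher \cite{MS} and by Kargin \cite{Kar}; our proof does not use them. It combines three known devices: linearization, as in \cite{HT}; the duality for averaged characteristic polynomials of Gaussian matrices \cite{BH,FS,For}; and the use of Hadamard's inequality that underlies Carleman's bound for regularized determinants. Homogeneity of $F$ is what makes the resulting estimate sharp.

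Sections \ref{sec:wigner} and \ref{sec:cheb} fix notation. Theorem \ref{thm:det} is proved in Section \ref{sec:det}, Theorem \ref{thm:moments} in Section \ref{sec:moments}, and Theorem \ref{thm:main} in Section \ref{sec:clt}. Large exponents in the second chaos need a separate argument, given in the Appendix.

\subsection{The Wigner integral}\label{sec:wigner}
The facts recalled here are in \cite{BS} and \cite[Sections 1.3 and 2]{KNPS}. A kernel is \emph{mirror symmetric} if $f(t_1,\dots,t_n)=\overline{f(t_n,\dots,t_1)}$. The maps $I_m$ identify the Fock space $\bigoplus_{m\ge0}L^2(\R_+^m)$ isometrically with the $L^2$ space of the free Brownian motion. We use this identification freely, write $\|\cdot\|$ for the Hilbert norm, and call $m$ the \emph{order} of a component. The product formula is
\begin{equation}\label{eq:product}
I_n(f)I_m(g)=\sum_{i=0}^{\min(n,m)}I_{n+m-2i}(f\cont{i}g),
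\end{equation}
where $f\cont{i}g$ integrates the last $i$ variables of $f$ against the first $i$ variables of $g$, taken in reverse order. We also have
\begin{equation}\label{eq:haagerup}
\|I_n(f)\|_\infty\le(n+1)\|f\|,
\end{equation}
and, for normalized $F=I_n(f)$,
\begin{equation}\label{eq:kappa}
\kappa(F)=\sum_{i=1}^{n-1}\|f\cont{i}f\|^2 .
\end{equation}

By \eqref{eq:product}, left multiplication by $F$ is $T_0+\dots+T_n$, where $T_ig=f\cont{i}g$ and $T_i$ vanishes in orders below $i$. Here $T_0$ is an isometry and $T_nT_0=1$. The operator $T_i$ acts on the first $i$ variables by an integral operator $K_i$, and $K_iK_i^*$ has kernel $f\cont{i}f$ up to a reordering of variables. So the norm of $T_i$ is at most $\|f\cont{i}f\|^{1/2}$, and
\begin{equation}\label{eq:norm}
\|F\|_\infty\le2+(n-1)\kappa(F)^{1/4}.
\end{equation}

\subsection{Chebyshev and Wick polynomials}\label{sec:cheb}
The monic Chebyshev polynomials $U_j$ are defined by
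\[
U_j(\zeta+\zeta^{-1})=\frac{\zeta^{j+1}-\zeta^{-j-1}}{\zeta-\zeta^{-1}} .
\]
They are orthonormal in $L^2(\sigma)$, and
\begin{equation}\label{eq:CG}
U_jU_k=U_{|j-k|}+U_{|j-k|+2}+\dots+U_{j+k}.
\end{equation}

Fix a real orthonormal basis $(h_a)_{a\ge1}$ of $L^2(\R_+)$. The variables $s_a=I_1(h_a)$ are free standard semicirculars. For a word $v=a_1\cdots a_m$ put $h_v=h_{a_1}\otimes\dots\otimes h_{a_m}$. Define noncommutative polynomials by
\begin{equation}\label{eq:wick}
W_\emptyset=1,\qquad W_a=x_a,\qquad W_{abv}=x_aW_{bv}-\mathbf 1_{a=b}W_v .
\end{equation}
By \eqref{eq:product}, $I_m(h_v)=W_v(s_1,s_2,\dots)$; in particular $I_m(h_a^{\otimes m})=U_m(s_a)$. The $W_v$ form a basis of the polynomials and their values at $(s_a)$ are orthonormal, so evaluation at $(s_a)$ is injective. Hence a finite sum $\sum_vf_vW_v$ is a self-adjoint polynomial whenever $\sum_vf_vh_v$ is mirror symmetric.

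Finally, put $u(y)=\Phi_S(iy)$ for $y>0$. Then
\begin{equation}\label{eq:u}
u(y)=\max_{\rho\ge0}\bigl\{\log(y+\rho)-\rho^2/2\bigr\}.
\end{equation}
Indeed, both sides have derivative $(\sqrt{y^2+4}-y)/2$, and both equal $\log y+o(1)$ at infinity.

\section{The determinant inequality}\label{sec:det}

Let $X=(X_1,\dots,X_d)$ be independent $N\times N$ GUE matrices, normalized so that $\E(X_a)_{ij}(X_a)_{kl}=N^{-1}\mathbf 1_{i=l}\mathbf 1_{j=k}$. The first lemma replaces $X$ by a Gaussian matrix whose size does not depend on $N$.

\begin{lemma}\label{lem:dual}
Let $A_1,\dots,A_d$ be strictly upper triangular $m\times m$ matrices such that $\sum_aA_a^*A_a\le\theta^2$ for some $\theta\in(0,1)$. There is a random $m\times m$ matrix $Y$, with values in $\{\sum_aA_aHA_a:H\in M_m(\C)\}$, such that
\begin{equation}\label{eq:expY}
\E\exp\bigl(N\|Y\|_{\HS}^2/2\bigr)\le(1-\theta^2)^{-m^2/2}
\end{equation}
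and, for every $B\in M_m(\C)$,
\begin{equation}\label{eq:dual}
\E\det\Bigl(\bigl(B+\sum_aA_a^2\bigr)\otimes1_N-\sum_aA_a\otimes X_a\Bigr)
=\E\bigl[\det(B+Y)^Ne^{-N\Tr Y}\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Consider the complex symmetric $m^2\times m^2$ matrix
\[
C_{\alpha\beta,\alpha'\beta'}=-\sum_a(A_a)_{\alpha\beta'}(A_a)_{\alpha'\beta}.
\]
It acts on $M_m(\C)$ by $H\mapsto-\sum_aA_aH^{\mathsf T}A_a$. This sum is the product of the block row $(A_aH^{\mathsf T})_a$ and the block column $(A_a)_a$. The row has Hilbert--Schmidt norm at most $\theta\|H\|_{\HS}$, and the column has operator norm at most $\theta$. So the singular values of $C$ are at most $\theta^2$.

By the Autonne--Takagi factorization of a complex symmetric matrix \cite[Section 4.4]{HJ},
\[
C_{\alpha\beta,\alpha'\beta'}=\sum_j\lambda_j(E_j)_{\alpha\beta}(E_j)_{\alpha'\beta'},
\]
where $0<\lambda_j\le\theta^2$ and the $E_j$ are orthonormal matrices in the range of $C$. Put $Y=N^{-1/2}\sum_j\lambda_j^{1/2}g_jE_j$, with independent real standard Gaussians $g_j$. The left side of \eqref{eq:expY} is $\prod_j(1-\lambda_j)^{-1/2}$, which proves that bound. Also
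\[
\E\,Y_{\alpha\beta}Y_{\alpha'\beta'}=N^{-1}C_{\alpha\beta,\alpha'\beta'} .
\]

We claim that, for every $B'\in M_m(\C)$,
\begin{equation}\label{eq:dual0}
\E\det\Bigl(B'\otimes1_N-\sum_aA_a\otimes X_a\Bigr)=\E\det\bigl((B'+Y)\otimes1_N\bigr).
\end{equation}
If $P$ is a polynomial and $Z$ is a centred Gaussian vector with complex entries, then $\E P(\cdot+Z)=e^{\mathcal D/2}P$, where $\mathcal D=\sum_{x,x'}\E[Z_xZ_{x'}]\partial_x\partial_{x'}$. For the two sides of \eqref{eq:dual0} these operators are
\begin{align*}
\mathcal D_1&=-N^{-1}\sum C_{\alpha\beta,\alpha'\beta'}\,\partial_{\alpha i,\beta'j}\,\partial_{\alpha'j,\beta i},\\
\mathcal D_2&=N^{-1}\sum C_{\alpha\beta,\alpha'\beta'}\,\partial_{\alpha i,\beta i}\,\partial_{\alpha'j,\beta'j},
\end{align*}
with sums over all indices. A second derivative of the determinant changes sign when its two column indices are exchanged. Hence $\mathcal D_1\det=\mathcal D_2\det$. The two operators commute, so $\mathcal D_1^k\det=\mathcal D_2^k\det$ for all $k$, and \eqref{eq:dual0} follows.

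Finally we use the Gaussian shift formula $\E[P(g)e^{c\cdot g}]=e^{c\cdot c/2}\,\E P(g+c)$, which holds for complex vectors $c$ by analytic continuation. We have
\[
\E[Y\Tr Y]=-N^{-1}\sum_aA_a^2,\qquad \E(\Tr Y)^2=-N^{-1}\sum_a\Tr A_a^2=0 .
\]
So the right side of \eqref{eq:dual} equals $\E\det(B+\sum_aA_a^2+Y)^N$, and \eqref{eq:dual0} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We must show that $\Phi_F(z)\le u(|z|)$. For nonreal $z$, the left side is continuous in $F$ for the operator norm. By \eqref{eq:haagerup} it therefore suffices to treat $F=I_n(f)$ with a mirror symmetric kernel
\[
f=\sum_{v\in\{1,\dots,d\}^n}f_vh_v,\qquad \|f\|=\theta^n,\quad 0<\theta<1.
\]
Let $F_N=\sum_vf_vW_v(X)$, a Hermitian random matrix.

\emph{Step 1: linearization.} Take as indices the words of length at most $n-1$, ordered by length, followed by one further symbol $\omega$. Define $A_a$ by
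\[
(A_a)_{v,va}=\theta\quad(|v|\le n-2),\qquad (A_a)_{v,\omega}=\theta^{1-n}f_{va}\quad(|v|=n-1),
\]
with all other entries zero. Each row of $A_a$ has at most one nonzero entry, so $\sum_aA_a^*A_a$ is diagonal. Its diagonal entries are $0$ at the empty word and $\theta^2$ elsewhere. For a word $v=a_1\cdots a_k$, the $(\emptyset,\omega)$ entry of $A_v=A_{a_1}\cdots A_{a_k}$ is $f_v$ if $k=n$, and $0$ otherwise.

Now replace each $A_a$ by $A_a\oplus A_a$, of size $m$ say. Call the two copies $o_1,o_2$ of the empty word the \emph{sources}, the two copies $\omega_1,\omega_2$ of $\omega$ the \emph{sinks}, and the other indices \emph{interior}. The matrix
\[
L=\Bigl(1+\sum_aA_a^2\Bigr)\otimes1_N-\sum_aA_a\otimes X_a
\]
is block unitriangular, so $\det L=1$. The recursion \eqref{eq:wick} says that $L^{-1}=\sum_vA_v\otimes W_v(X)$, the sum running over all words. (This is the usual generating function of free Wick polynomials; cf.\ \cite{Ans}.) Hence the $(o_l,\omega_{l'})$ block of $L^{-1}$ is $\mathbf 1_{l=l'}F_N$.

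Put $z_1=z$ and $z_2=\bar z$. Let $K$ have entries $-1/z_l$ at the positions $(\omega_l,o_l)$, and zeros elsewhere. Only the block columns $o_1,o_2$ of $L^{-1}(K\otimes1_N)$ are nonzero, so
\[
\det(L+K\otimes1_N)=\prod_{l=1}^2\det(1-F_N/z_l)=|z|^{-2N}|\det(z-F_N)|^2 .
\]
Lemma \ref{lem:dual}, with $B=1+K$, gives
\begin{equation}\label{eq:second}
\E|\det(z-F_N)|^2=\E\Bigl[\bigl(|z|^2\det(1+K+Y)\,e^{-\Tr Y}\bigr)^N\Bigr].
\end{equation}

\emph{Step 2: a pointwise bound.} The sink rows and the source columns of each $A_a$ vanish, and hence so do those of $Y$. In $1+K+Y$, add $z_l$ times column $o_l$ to column $\omega_l$, for $l=1,2$. The only nonzero entry of row $\omega_l$ is then $-1/z_l$, in column $o_l$. Expanding along these two rows shows that
\[
|z|^2\,|\det(1+K+Y)|=|\det M| ,
\]
where $M$ is obtained from $Y$ as follows: delete the sink rows and source columns, add $z_l$ at position $(o_l,\omega_l)$, and add $1$ at position $(\alpha,\alpha)$ for each interior $\alpha$.

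Let $\rho_\alpha$ be the Euclidean norm of row $\alpha$ of $Y$. By \eqref{eq:u}, a source row of $M$ has norm at most
\[
|z|+\rho_\alpha\le\exp\bigl(u(|z|)+\rho_\alpha^2/2\bigr).
\]
An interior row has norm
\[
\bigl(1+2\operatorname{Re}Y_{\alpha\alpha}+\rho_\alpha^2\bigr)^{1/2}\le\exp\bigl(\operatorname{Re}Y_{\alpha\alpha}+\rho_\alpha^2/2\bigr).
\]
Only interior indices contribute to $\Tr Y$. Hadamard's inequality therefore yields
\[
\bigl|\det M\cdot e^{-\Tr Y}\bigr|\le\exp\bigl(2u(|z|)+\|Y\|_{\HS}^2/2\bigr).
\]

\emph{Step 3: the limit.} Insert this bound in \eqref{eq:second}, and use \eqref{eq:expY} and Jensen's inequality:
\[
\frac1N\,\E\Tr\log|z-F_N|\le\frac1{2N}\log\E|\det(z-F_N)|^2\le u(|z|)-\frac{m^2}{4N}\log(1-\theta^2).
\]
By Voiculescu's theorem \cite{Voi}, the moments of the expected spectral distribution of $F_N$ converge to those of $F$. The law of $F$ has compact support, and $x\mapsto\log|z-x|$ is continuous on $\R$ with logarithmic growth. So the left side tends to $\Phi_F(z)$ as $N\to\infty$.
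\end{proof}

\section{Quantitative bounds on the moments}\label{sec:moments}

In this section $F=I_n(f)$ is a normalized Wigner integral. We write $\kappa=\kappa(F)$ and
\[
\delta[h]=\ff(h(F))-\ff(h(S)).
\]

\subsection{Chebyshev polynomials of a Wigner integral}
Put $e_j=f^{\otimes j}$ for $j\ge0$, and $w_j=\sum_{i=1}^{n-1}(f\cont{i}f)\otimes e_{j-1}$ for $j\ge1$. By \eqref{eq:product} and \eqref{eq:kappa},
\begin{equation}\label{eq:three}
Fe_0=e_1,\qquad Fe_j=e_{j+1}+e_{j-1}+w_j,\qquad \|w_j\|^2=\kappa\qquad(j\ge1).
\end{equation}
The unit vector $e_j$ has order $nj$. The components of $w_j$ have orders strictly between $n(j-1)$ and $n(j+1)$.

\begin{lemma}\label{lem:a}
The numbers $a_j=\delta[U_j^2]$ have the following properties.
\begin{enumerate}
\item[(a)] $a_j\ge0$, $a_0=a_1=0$, $a_2=\kappa$, and $\delta[U_{2j}]=a_j-a_{j-1}$ for $j\ge1$.
\item[(b)] $a_j\le(n+3)^{2j-4}\kappa$ for $j\ge2$.
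\item[(c)] $\kappa\le4a_3+2a_4$.
\item[(d)] If $f\ge0$, the sequence $(a_j)$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_j=U_j(F)-e_j$. By \eqref{eq:three},
\begin{equation}\label{eq:xi}
\xi_0=\xi_1=0,\qquad \xi_{j+1}=F\xi_j-\xi_{j-1}+w_j .
\end{equation}
By induction, the components of $\xi_j$ have orders less than $nj$. Thus $a_j=\|\xi_j\|^2$. Since $\xi_2=w_1$ and $U_{2j}=U_j^2-U_{j-1}^2$, this proves (a). Part (b) follows from \eqref{eq:xi} and \eqref{eq:haagerup} by induction.

For (c), note that $Fw_1=\xi_3-w_2$, that $\xi_4=F\xi_3-w_1+w_3$, and that $w_3\perp w_1$. Pairing $\xi_4$ with $w_1$ gives
\[
\kappa=\langle\xi_3,\xi_3-w_2\rangle-\langle\xi_4,w_1\rangle
\le a_3+\sqrt{\kappa a_3}+\sqrt{\kappa a_4}\le 2a_3+a_4+\kappa/2 .
\]

For (d), put $v_j=U_{j+1}(F)-T_0U_j(F)$. Since $T_nT_0=1$, we have $v_0=0$ and
\[
v_j=(T_1+\dots+T_{n-1})U_j(F)+T_nv_{j-1}.
\]
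If $f\ge0$, each $T_i$ preserves nonnegative kernels. By induction all $v_j$ and $U_j(F)$ have nonnegative kernels. Hence $\|U_{j+1}(F)\|\ge\|T_0U_j(F)\|=\|U_j(F)\|$.
\end{proof}

The next lemma lets us pass from polynomials to fractional powers.

\begin{lemma}\label{lem:rational}
Let $r\ge3$ be an integer and let $t>0$. Write $t=(1-q)^2/q$ with $0<q<1$, and put
\[
h_t(x)=\frac{x^{2r}}{x^2+t},\qquad \gamma=(1-q)^{2r-2},\qquad B_j(t)=\int h_tU_{2j}\,d\sigma-\gamma q .
\]
Then $B_{r-1}(t)=1-\gamma\ge q$, and
\[
\delta[h_t]\ge\sum_{j=2}^{r-1}B_j(t)(a_j-a_{j-1})-q^2\kappa .
\]
\end{lemma}

\begin{proof}
Let $Q=U_r+qU_{r-2}$. For $k\ge2$ we have $(x^2+t)U_k=U_{k+2}+(q+q^{-1})U_k+U_{k-2}$. Therefore
\[
\frac{Q(x)}{x^2+t}=q\sum_{i\ge0}(-q)^iU_{r+2i}(x),\qquad |x|\le2 .
\]
Multiplying by $Q$ and using \eqref{eq:CG}, we obtain for $0\le j\le r-1$
\begin{equation}\label{eq:flat}
\int\frac{Q^2}{x^2+t}\,U_{2j}\,d\sigma=q\Bigl(\sum_{i=0}^j(-q)^i+q\sum_{i=0}^{j-1}(-q)^i\Bigr)=q .
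\end{equation}

The zeros of $x^2+t$ are $x=\zeta+\zeta^{-1}=(1-q)/\zeta$ with $\zeta^2=-q$. At these points $Q=(1-q)\zeta^{-r}$, so $x^{2r}=\gamma Q^2$. Hence $(x^{2r}-\gamma Q^2)/(x^2+t)$ is an even polynomial of degree $2r-2$, with leading coefficient $1-\gamma$. Its Chebyshev coefficients are given by \eqref{eq:flat}, and we get
\begin{equation}\label{eq:split}
h_t=\sum_{j=0}^{r-1}B_j(t)U_{2j}+\gamma\frac{Q^2}{x^2+t},\qquad B_{r-1}(t)=1-\gamma.
\end{equation}

To bound the last term, use the test vector $\eta=\sum_{i\ge0}(-q)^ie_{r+2i}$. The component of $Q(F)$ of highest order is $e_r$, so $\langle Q(F),\eta\rangle=1$. By \eqref{eq:three},
\[
F\eta=e_{r-1}+(1-q)\sum_{i\ge0}(-q)^ie_{r+2i+1}+\sum_{i\ge0}(-q)^iw_{r+2i}.
\]
The vectors on the right occupy disjoint sets of orders. Consequently
\[
\langle(F^2+t)\eta,\eta\rangle=1+\frac{(1-q)^2+\kappa+t}{1-q^2}=\frac1q+\frac{\kappa}{1-q^2}.
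\]
The Cauchy--Schwarz inequality now gives
\[
\ff\Bigl(\frac{Q(F)^2}{F^2+t}\Bigr)\ge\Bigl(\frac1q+\frac\kappa{1-q^2}\Bigr)^{-1}\ge q-\frac{q^2\kappa}{1-q^2}.
\]
The corresponding value for $S$ is $q$, by \eqref{eq:flat} with $j=0$. To conclude, apply $\delta$ to \eqref{eq:split}, and use Lemma \ref{lem:a}(a) and $\gamma\le1-q^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments} for $p<4$}
For $y>0$ define
\[
D_F(y)=u(y)-\Phi_F(iy)=-\tfrac12\,\delta\bigl[\log(1+x^2/y^2)\bigr].
\]
Theorem \ref{thm:det} shows that $D_F\ge0$. Scaling and an integration by parts give, for $p\in(0,4)\setminus\{2\}$,
\[
|x|^p=\frac p\pi\sin\frac{\pi p}2\int_0^\infty\Bigl(\log\Bigl(1+\frac{x^2}{y^2}\Bigr)-\mathbf 1_{p>2}\,\frac{x^2}{y^2}\Bigr)y^{p-1}\,dy .
\]
The integrand has constant sign and $\delta[x^2]=0$, so
\begin{equation}\label{eq:mellin}
\delta[|x|^p]=-\frac{2p}\pi\sin\frac{\pi p}2\int_0^\infty D_F(y)\,y^{p-1}\,dy .
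\end{equation}

It remains to bound $D_F$ from below for large $y$. The Chebyshev coefficients of $x^{2r}$ are nonnegative, and evaluation at $x=2$ shows that their sum is at most $4^r$. By Lemma \ref{lem:a}(a) and (b), $|\delta[x^{2r}]|\le16(2n+6)^{2r-4}\kappa$ for $r\ge2$. Expanding the logarithm, we find for $y\ge5(2n+6)$
\[
D_F(y)=\sum_{r\ge2}\frac{(-1)^r\delta[x^{2r}]}{2r\,y^{2r}}
\ge\frac{\kappa}{y^4}\Bigl(\frac14-\frac83\sum_{i\ge1}25^{-i}\Bigr)\ge\frac{\kappa}{8y^4}.
\]
Since $D_F\ge0$ everywhere, the integral in \eqref{eq:mellin} is at least $(40n)^{p-4}\kappa/(8(4-p))$. This proves \eqref{eq:m1} and \eqref{eq:m2}.\qed

\medskip
We also need an upper bound on $D_F$ that does not involve the order. Lemma \ref{lem:rational} with $r=3$ gives
\[
\kappa-t^3\,\delta\bigl[(x^2+t)^{-1}\bigr]=\delta\bigl[x^6/(x^2+t)\bigr]\ge(q-q^2)\kappa\ge0 .
\]
Therefore
\begin{equation}\label{eq:Dupper}
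D_F(y)=\frac12\int_{y^2}^\infty\delta\bigl[(x^2+t)^{-1}\bigr]\,dt\le\frac{\kappa}{4y^4}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:moments} for $p\ge4$}\label{sec:high}
For the operator norm, take $\eta=e_2+e_4+\dots+e_{2k}$. Then $\|\eta\|^2=k$, and $\|F\eta\|^2=4k-2+k\kappa$ by \eqref{eq:three}. Letting $k\to\infty$ gives $\|F\|_\infty^2\ge4+\kappa$.

Now let $p=2s\ge4$ be finite. The classical integral
\[
\frac1\pi\int_0^\pi|2\cos\vartheta|^{2s}\cos(2j\vartheta)\,d\vartheta=\frac{\Gamma(2s+1)}{\Gamma(s+j+1)\Gamma(s-j+1)}
\]
yields
\[
b_j:=\int|x|^pU_{2j}\,d\sigma=\frac{(2j+1)\,\Gamma(2s+1)}{\Gamma(s-j+1)\,\Gamma(s+j+2)} .
\]
For $0\le j\le s$ these numbers are positive, and
\begin{equation}\label{eq:ratio}
\frac{b_{j+1}}{b_j}=\frac{(2j+3)(s-j)}{(2j+1)(s+j+2)}<1\quad\Longleftrightarrow\quad p<4j^2+8j+2 .
\end{equation}
The threshold is $34$ for $j=2$, and at least $62$ for $j\ge3$. The same ratios give
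\begin{equation}\label{eq:b2}
b_2-b_3=\frac{2(17-s)}{5(s+4)}\,b_2,\qquad b_2=\frac{5s(s-1)}{(s+2)(s+3)}\,\ff(|S|^p).
\end{equation}
In particular $b_2\ge\ff(S^6)=5$ for $s\ge3$, and $b_2\ge\ff(S^{16})=1430$ for $s\ge8$.

\emph{Case 1: $s$ is an integer.} Here $b_{s+1}=0$, and
\[
\delta[|x|^p]=\sum_{j=2}^sb_j(a_j-a_{j-1})=\sum_{j=2}^s(b_j-b_{j+1})a_j .
\]
If $p<34$, all coefficients of the last sum are positive, so it is at least $(b_2-b_3)\kappa$. If $p=34$, the first coefficient vanishes and the others are positive, and we use Lemma \ref{lem:a}(c). If $p>34$ and $f\ge0$, the first sum is at least $b_2\kappa\ge5\kappa$ by Lemma \ref{lem:a}(d).

\emph{Case 2: $s$ is not an integer.} Let $r=\lceil s\rceil\ge3$, and consider the measure
\[
\nu(dt)=\pi^{-1}\sin(\pi(r-s))\,t^{s-r}\,dt
\]
on $(0,\infty)$. Euler's beta integral gives
\[
\int h_t(x)\,\nu(dt)=|x|^p,\qquad\int\frac{\nu(dt)}{1+t}=1,\qquad\int\frac{\nu(dt)}{(1+t)^2}=r-s .
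\]
In Lemma \ref{lem:rational} we have $q\le1/(1+t)$. Integrating that lemma against $\nu$ yields
\begin{equation}\label{eq:frac}
\delta[|x|^p]\ge\sum_{j=2}^{r-1}(b_j-\varepsilon)(a_j-a_{j-1})-\lambda\kappa,
\end{equation}
where $\varepsilon=\int\gamma q\,d\nu$ and $\lambda=\int q^2\,d\nu$ depend only on $p$ and satisfy
\[
\varepsilon\le1,\qquad\lambda\le r-s<1,\qquad b_{r-1}-\varepsilon\ge\int q\,d\nu>\lambda .
\]
If $r=3$, the right side of \eqref{eq:frac} is $(b_2-\varepsilon-\lambda)\kappa$, and the coefficient is positive.

If $4\le r\le17$, summation by parts and \eqref{eq:ratio} bound the right side of \eqref{eq:frac} below by $(b_2-b_3-\lambda)\kappa$. This coefficient is again positive, by \eqref{eq:b2}. Indeed, for $3<s<8$ we have $b_2-b_3\ge3/2>\lambda$, and for $8<s<17$ we have $b_2-b_3>17-s\ge\lambda$.

Finally, let $p>34$ and $f\ge0$. By \eqref{eq:ratio} the sequence $b_2,\dots,b_{r-1}$ is unimodal. Both of its end terms exceed $\varepsilon$, so all of its terms do. Lemma \ref{lem:a}(d) and \eqref{eq:frac} then give $\delta[|x|^p]\ge(b_2-\varepsilon-\lambda)\kappa\ge3\kappa$.

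The remaining case, $p>34$ and $n=2$, is treated in the Appendix.\qed

\section{Central limit theorems}\label{sec:clt}

\subsection{Proof of Theorem \ref{thm:main}}
Assume that $\|F_k\|_p\to\|S\|_p$. The laws of the $F_k$ have second moment $1$, so they are tight. It suffices to show that every subsequential weak limit $\mu$ equals $\sigma$. Along such a subsequence, uniform integrability gives
\[
\Phi_{F_k}(z)\to\Phi(z):=\int\log|z-x|\,\mu(dx),\qquad z\notin\R .
\]
By Theorem \ref{thm:det}, $\Phi(z)\le u(|z|)$.

The function $D(y)=u(y)-\Phi(iy)=\lim D_{F_k}(y)$ is continuous and nonnegative on $(0,\infty)$. We claim that it vanishes. If $p<4$, this follows from \eqref{eq:mellin} and Fatou's lemma. If $p\ge4$, Theorem \ref{thm:moments} gives $\kappa(F_k)\to0$, and we use \eqref{eq:Dupper}.

This identifies the limit law of $|F_k|$. To identify $\mu$ itself, we use Theorem \ref{thm:det} away from the imaginary axis. For fixed $y>0$, the smooth function
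\[
x\longmapsto u\bigl(\sqrt{x^2+y^2}\bigr)-\Phi(x+iy)
\]
is nonnegative and vanishes at $x=0$. Hence $\partial_x\Phi(iy)=0$. The Cauchy transform $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ equals $\partial_x\Phi-i\partial_y\Phi$, so
\[
G_\mu(iy)=-iu'(y)=G_\sigma(iy),\qquad y>0 .
\]
By analytic continuation and Stieltjes inversion, $\mu=\sigma$.

Conversely, assume that $F_k\to S$ in law. If $p<2$, then $|x|^p$ is uniformly integrable with respect to the laws of the $F_k$, and (1) follows. If the orders are bounded, these laws have a common compact support by \eqref{eq:haagerup}, so (1) holds for every finite $p$. In particular $\kappa(F_k)\to0$. Then $\|F_k\|_\infty\to2$, by \eqref{eq:norm} and Theorem \ref{thm:moments}.\qed

\subsection{Sharpness}\label{sec:examples}
We now justify Remark \ref{rk:sharp} and the comments after Theorem \ref{thm:moments}. Let $n\ge2$.

\emph{The constants.} The normalized integral $V_{n,m}=m^{-1/2}\sum_{a=n+1}^{n+m}U_n(s_a)$ has $\kappa(V_{n,m})=(n-1)/m$, by \eqref{eq:kappa}. So $\|V_{n,m}\|_p\to\|S\|_p$ as $m\to\infty$, for every $0<p\le\infty$. The factor $n^{p-4}$ in \eqref{eq:m2} is optimal for $3<p<4$. Indeed $\kappa(U_n(s_1))=n-1$, while the bound $|U_n(2\cos\vartheta)|\le\min(n+1,1/\sin\vartheta)$ gives $\ff(|U_n(s_1)|^p)=O(n^{p-3})$.

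\emph{The exponent $0$.} Under $x=2\cos\vartheta$, the law $\sigma$ becomes $\pi^{-1}(1-\cos2\vartheta)\,d\vartheta$ on $[0,\pi]$. The function $\log|2\sin j\vartheta|=-\sum_{k\ge1}k^{-1}\cos(2jk\vartheta)$ therefore has mean $1/2$ for $j=1$, and mean $0$ for $j\ge2$. Since $U_n(2\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$,
\[
\|U_n(s_1)\|_0=e^{-1/2}=\|S\|_0 ,
\]
although $U_n(s_1)$ is not semicircular.

\emph{Unbounded orders and $p>2$.} Let $Z_n=(s_1\cdots s_n+s_n\cdots s_1)/\sqrt2$. This is a normalized Wigner integral of order $n$, with $\kappa(Z_n)=(n-1)/2$. The law of $|s_1\cdots s_n|^2$ is the Fuss--Catalan law, supported on $[0,(n+1)^{n+1}/n^n]$; see \cite{BBCC}. Hence $\|Z_n\|_\infty=O(\sqrt n)$. For $2<p\le4$,
\[
\ff(|Z_n|^p)\ge\ff(Z_n^4)\,\|Z_n\|_\infty^{p-4}\longrightarrow\infty ,
\]
and so $\|Z_n\|_p\to\infty$ for every $p>2$. The integrals $V_{n,n^5}$ are orthogonal to $Z_n$, have operator norm at most $3$ by \eqref{eq:norm}, and converge in law to $S$ by Theorem \ref{thm:main}. If $\epsilon_n\to0$ slowly enough, the normalized integrals $(1-\epsilon_n^2)^{1/2}V_{n,n^5}+\epsilon_nZ_n$ converge in law to $S$, while their $L^p$ norms tend to infinity.

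\section*{Appendix: Large exponents in the second chaos}

We prove \eqref{eq:m3} for $F=I_2(f)$ and $p>34$. Let $\lambda_i$ be the eigenvalues of the self-adjoint integral operator with kernel $f$. For $j\ge2$ the $j$th free cumulant of $F$ is $\sum_i\lambda_i^j$. This follows from the moment formula \cite[Proposition 1.38]{KNPS}, because exactly one noncrossing pairing respects and connects $j$ blocks of size two. The probability measure $\rho=\sum_i\lambda_i^2\delta_{\lambda_i}$ has second moment $\kappa$. Let $m$ be its mean. Replacing $F$ by $-F$ if necessary, we assume $m\ge0$.

The $R$-transform of $F$ is $w\mapsto G_\rho(1/w)$. So if $G$ is the Cauchy transform of the law $\mu$ of $F$, then
\[
H:=z-1/G=G_\rho(1/G).
\]
By the Nevanlinna representation, $1/G_\rho(z)=z-m-(\kappa-m^2)G_\tau(z)$ for a compactly supported probability measure $\tau$. Thus
\[
1/H=z-m-H-(\kappa-m^2)\,G_\tau(1/G).
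\]
Let $\pi$ be the law whose Cauchy transform $g$ is determined by $1/g=z-h$ and $1/h=z-m-h$, with $h\sim1/z$ at infinity. It is a centred free Poisson law, or $\sigma$ if $m=0$. Subtracting the equations for $H$ and $h$, and using $G-g=Gg\,(H-h)$, we get
\[
G-g=(\kappa-m^2)\cdot G\cdot g\cdot H\cdot\frac1{z-m-h-H}\cdot G_\tau(1/G).
\]

Each of the last five factors maps the upper half-plane into the lower one, and is analytic at infinity with real coefficients and leading term $1/z$. They are therefore the Cauchy transforms of five bounded classical random variables $\chi_1,\dots,\chi_5$, which we take to be independent, with $\chi_1$ of law $\mu$. Multiply by a polynomial $\psi$ and integrate over a large circle. On the right this produces the expected divided difference of $\psi$ at $\chi_1,\dots,\chi_5$. By the Hermite--Genocchi formula,
\[
\int\psi\,d(\mu-\pi)=\frac{\kappa-m^2}{24}\,\E\,\psi^{(4)}\Bigl(\sum_{i=1}^5\theta_i\chi_i\Bigr),
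\]
where $(\theta_i)$ is uniform on the simplex and independent of the $\chi_i$. By approximation this holds for every $\psi$ of class $C^4$, in particular for $|x|^p$. Since $\chi_1$ has variance $1$, the second moment of $\sum\theta_i\chi_i$ is at least $\E\theta_1^2=1/15$. Jensen's inequality gives
\[
\int|x|^p\,d(\mu-\pi)\ge\binom p4\,15^{-(p-4)/2}\,(\kappa-m^2).
\]

It remains to compare $\pi$ with $\sigma$. By its continued fraction, $\pi$ is the spectral measure at $e_0$ of the operator $J$ on $\ell^2$ given by $Je_0=e_1$ and $Je_j=e_{j+1}+e_{j-1}+me_j$ for $j\ge1$. Assign order $2j$ to $e_j$. Then $J$ satisfies \eqref{eq:three} with $n=2$, $w_j=me_j$, and $m^2$ in place of $\kappa$. Also $J=T_0+T_1+T_2$, where $T_0$ is the shift, $T_2=T_0^*$, and $T_1$ is diagonal and nonnegative. So the proofs of Lemma \ref{lem:a}(a), (d) and of Lemma \ref{lem:rational} apply to $J$ without change. The argument of Section \ref{sec:high} for nonnegative kernels then gives
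\[
\int|x|^p\,d(\pi-\sigma)\ge3m^2 .
\]
Adding the last two inequalities proves \eqref{eq:m3}.\qed

\end{document}
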